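\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amsfonts,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\av}[1]{\langle #1\rangle}
\title{Exact Neutralization of a Levitated Nanodiamond: A self-calibrating protocol and its speed limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Matter-wave interferometry with nanodiamonds (NDs) calls for particles with no net charge. The fastest reported ultraviolet (UV) discharge of a levitated ND removes one electron per 1.4\,ms, but does not stop at zero. Emission is random, so a higher rate alone makes it harder to stop there. We give a feedback protocol that reaches exactly zero charge with a prescribed failure probability $\varepsilon$. It needs only an upper bound on the photoemission yield, which may fall in an unknown way as electrons leave. The number of UV pulses grows only logarithmically with the initial charge, and the charge is read between pulses in a fraction of a trap period. We also prove a speed limit for every controller that observes the particle's motion. As $\varepsilon\to0$, the protocol meets this limit up to a constant and a factor $[\ln(1/\varepsilon)]^{1/5}$. For a 250\,nm ND with 69 excess electrons, and three yield models based on the published data, the mean time to reach zero charge with 99\% probability is at most 0.90--1.64\,ms. This is 13--24\,$\mu$s per electron, about 60--100 times faster than the measured record, at the same average UV power. The work is theoretical: the bounds are proved within a stated model, and the times are predictions.
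\end{abstract}

\section{Introduction}
\subsection{Nanodiamond Interferometry and the Need for Zero Charge}
An ND carrying a single spin can be split and recombined by Stern-Gerlach forces \cite{margalit}. Such an interferometer would test the superposition principle at large mass, and a pair of them could test whether gravity creates entanglement \cite{bose,marletto}. Even one elementary charge couples a superposition to its surroundings strongly enough to cause decoherence \cite{sonnentag}. The relevant figure of merit for neutralization is therefore the time needed to reach exactly zero charge with high probability.

Here we bound this time from above and from below. We then apply the bounds to an ND illuminated at 266\,nm.

\subsection{Neutralization of Levitated Particles}
Frimmer et al.\ \cite{frimmer} set the charge of a silica nanoparticle by monitoring its driven motion and switching off a corona discharge at the desired value. Kamba et al.\ \cite{kamba} removed about 50 charges in several minutes with a UV lamp in high vacuum. Monteiro et al.\ \cite{monteiro} reached about 0.1\,s per electron with microspheres, according to the survey in \cite{liran}. Recently, Wang et al.\ \cite{wang} timed small charge changes of a microsphere to about 5\,ms, and kept its charge below 25 elementary units with an automatic discharge.

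The closest work is that of Liran et al.\ \cite{liran}, whose rate is the fastest we know of. With a 7.7\,mW laser at 266\,nm they obtained 1.4\,ms per electron on an ND with an estimated 69 charges, or 4\,ms per electron under a more cautious calibration. Their Paul trap cannot hold a neutral particle. They proposed feedback on the laser power in an optical or diamagnetic trap as the next step, and this is the problem we treat.

\subsection{Stopping a Random Emission Process}
A pulse that emits $\mu\ll1$ electrons on average, and is known to have emitted one, has emitted a second with probability about $\mu/2$. This trade-off is well known in single-ion implantation \cite{murdin}. Feedback on repeated weak pulses has also been proposed for building photon-number states \cite{mccusker,glebov}. We take the idea of alternating pulses and measurements from these works.

With pulses of fixed strength, removing $N$ electrons takes about $N/(2\varepsilon)$ pulses, and more if the yield is uncertain. For an ND, the yield and its dependence on charge are poorly known \cite{liran}. Our contributions are a pulse rule that removes the factor $N$ without knowing the yields, and a lower bound that applies to noisy continuous observation.

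\section{Proposed Setup and Model}
The setup has four parts: a trap that works for neutral particles, a position detector, a pair of electrodes, and a modulated UV beam.

\subsection{Photoemission}
The ND has $n$ excess electrons, with $n=N\ge2$ initially. At UV intensity $I\le I_m$ it emits electrons one at a time, at the rate $\sigma_nI$. We call $\sigma_n$ the yield, and assume that losing an electron never raises it:
\begin{equation}
0\le\sigma_0\le\sigma_1\le\dots\le\sigma_N\le\bar\sigma,\qquad \sigma_1>0 .
\label{eq:mono}
\end{equation}
Only $\bar\sigma$ is known to the controller. This covers bulk photoionization ($\sigma_n$ roughly constant), detachment of the excess electrons ($\sigma_n\propto n$), and the rise of the emission threshold as the negative charge falls.

Equivalently, state $n$ is left after a fluence $X_n=\zeta_n/\sigma_n$, where the $\zeta_n$ are independent exponential variables of mean one. A run \emph{fails} unless it ends with $n=0$.

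\subsection{Particle Motion and Detection}
Along the axis of the electrodes, the position $x$ and the detector record $y$ obey
\begin{equation}
m\ddot x=-m\omega^2x+q_e\,n(t)E(t)+f(t),\qquad y(t)=x(t)+\nu(t).
\label{eq:motion}
\end{equation}
Here $q_e$ is the elementary charge, and the applied field satisfies $|E|\le E_m$. The noises $\nu$ and $f$ are independent, white and Gaussian, with correlations $S\delta(t-t')$ and $S_F\delta(t-t')$. The force $f$ includes measurement back-action. We neglect damping, as is appropriate in high vacuum, and the recoil from the emitted electron.

The controller can act on the record after a delay $t_d$. The natural time scale of Eq.~\eqref{eq:motion} is
\begin{equation}
\tau_0=\left(\frac{m^2S}{q_e^2E_m^2}\right)^{1/5}.
\label{eq:tau0}
\end{equation}

\subsection{Pulse Sequence}
Charge readings, taken with the UV off, alternate with UV pulses. The controller stores one number $W$, and uses two fixed gains $a$ and $b$. After the first reading $r_0$ it sets $W=W_0=1/[(r_0+1)\bar\sigma]$. After each reading $r$, including the first, it acts as follows.
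\begin{enumerate}
\item If $r\le0$, stop.
\item Otherwise set $g=a$ if $r=1$, and $g=b$ if $r\ge2$. Deliver the fluence
\begin{equation}
F=g\,r(r+1)\,W .
\label{eq:rule}
\end{equation}
\item Replace $W$ by $(1+g)W$ and read again.
\end{enumerate}
The rule calibrates itself. If the pulses are too weak, $W$ grows while $r$ stays fixed. If they are too strong, $r(r+1)$ falls faster than $W$ grows.

\section{Results}
Section~\ref{sec:read} gives the charge reading, and Sec.~\ref{sec:upper} bounds the failure probability and duration of the sequence. Section~\ref{sec:lower} proves the speed limit. Sections~\ref{sec:size} and \ref{sec:numbers} treat particle size and evaluate the bounds for an ND.

\subsection{Reading the Charge within a Fraction of a Trap Period}\label{sec:read}
We drive the particle around a closed loop, using the $+,-,-,+$ force pattern of a full-loop Stern-Gerlach sequence \cite{margalit}. Take a window $|t|\le\tau/2$. Put $h=\tau/4$, $\vartheta=\omega h\le1$ and $A=q_eE_m/[m(1+\vartheta^2/2)]$, and define
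\begin{equation}
\xi(t)=\begin{cases}A(h^2-t^2/2),&|t|\le h,\\ A(2h-|t|)^2/2,&h\le|t|\le2h.\end{cases}
\end{equation}
We apply the field $E=(m/q_e)(\ddot\xi+\omega^2\xi)$, which satisfies $|E|\le E_m$.

\begin{proposition}\label{prop}
For every $n$, this field leaves the final position and velocity as they would have been without it. For any initial motion, the record gives an unbiased Gaussian estimate of $n$ with variance
\begin{equation}
v\le G(\vartheta)\left(\frac{\tau_0}{\tau}\right)^5\left(1+\frac{S_F\tau^4}{12m^2S}\right),
\label{eq:var}
\end{equation}
where $G$ is defined below, with $G(0)=1920$ and $G(0.15)<2040$. The rounded estimate is wrong with probability $\delta\le e^{-1/(8v)}$.
\end{proposition}

\begin{proof}
Both $\xi$ and $\dot\xi$ vanish at the ends of the window. The solution of Eq.~\eqref{eq:motion} is therefore
\[
x=n\xi+c_1\cos\omega t+c_2\sin\omega t+x_f,
\]
where $c_1,c_2$ describe the initial motion and $x_f$ is the response to $f$ during the window. This proves the first claim.

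Let $\psi$ be $\xi$ minus its projection on $\cos\omega t$. Since $\psi$ is even, it is also orthogonal to $\sin\omega t$. Hence $\hat n=\int\psi y\,dt/\|\psi\|^2$ has mean $n$ and does not depend on $c_1,c_2$. Direct integration gives
\[
\int\xi^2=\tfrac{23}{15}A^2h^5,\quad
\int\xi\cos\omega t=\frac{4A}{\omega^3}\sin\vartheta\,(1-\cos\vartheta),\quad
\int\cos^2\omega t=2h\Big(1+\frac{\sin4\vartheta}{4\vartheta}\Big).
\]
Thus $\|\psi\|^2=A^2h^5B$, with
\[
B=\frac{23}{15}-\frac{8\sin^2\vartheta\,(1-\cos\vartheta)^2}{\vartheta^6\,[1+\sin(4\vartheta)/(4\vartheta)]}.
\]
Detection noise contributes $S/\|\psi\|^2$ to the variance. At a time $u$ into the window, $\av{x_f^2}\le S_Fu^3/(3m^2)$. By the Cauchy-Schwarz inequality, force noise therefore contributes at most $S_F\tau^4/(12m^2\|\psi\|^2)$.

This gives Eq.~\eqref{eq:var} with $G=1024(1+\vartheta^2/2)^2/B$. The quoted values follow from $B(0)=8/15$ and $B(0.15)=0.5145$. The bound on $\delta$ is $\operatorname{erfc}z\le e^{-z^2}$.
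\end{proof}

\subsection{Neutralization Time vs.\ Charge and Yield}\label{sec:upper}
Real detectors are less accurate at large charge \cite{wang}, so we allow for miscounts. For $\lambda\ge1$, call a reading \emph{accurate} if $r=n$ when $n\le2$, and if
\[
r\ge2,\qquad \lambda^{-1}\le\frac{r(r+1)}{n(n+1)}\le\lambda\qquad\text{when }n\ge3 .
\]
Within these limits the readings may depend on the past in any way. Let $K$ be the number of pulses and $\Phi$ their total fluence. Define
\begin{equation}
L=\ln\Big[1+\frac{\lambda^2(N+1)\bar\sigma}{2\sigma_1}\Big],\qquad
\varphi=\frac{\varrho\ln\varrho}{\varrho-1}\le1+\ln\varrho,\qquad \varrho=\frac{3\sigma_2}{\sigma_1}.
\end{equation}

\begin{theorem}\label{thm:upper}
Suppose that the readings are accurate, and that $\alpha=\lambda a$ and $\beta=\lambda^2b$ are at most $1/8$. Put $p=2\beta/(1-4\beta)$. For all yields obeying Eq.~\eqref{eq:mono},
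\begin{align}
P_{\rm fail}&\le\alpha+\frac{2\beta^2}{1-4\beta},\label{eq:fail}\\
\av{K}&\le2+\frac{L}{\ln(1+b)}+\frac{\varphi+pL}{\ln(1+a)},\label{eq:K}\\
\av{\Phi}&\le\sum_{n=1}^N\frac1{\sigma_n}+\frac1{2\sigma_1}.\label{eq:Phi}
\end{align}
\end{theorem}

\begin{proof}
Since $W$ grows geometrically, the run ends with probability one. Write $w_n=1/[n(n+1)]$, so that $\sum_{i\ge n}w_i=1/n$. A pulse is \emph{fired in state $n$} if the true charge is $n$ when it starts.

\emph{Step 1: a bound on $W$.} A pulse fired in state $n$ raises $W$ by $F/[r(r+1)]\le\lambda w_nF$. Its fluence is spent in states $i\le n$, and $w_i\ge w_n$ for $1\le i\le n$. Accuracy of the first reading puts $W_0$ within a factor $\lambda$ of $1/[(N+1)\bar\sigma]$. So at the start of any pulse fired in state $n$,
\begin{equation}
W\le\lambda U_n,\qquad U_n=\frac1{(N+1)\bar\sigma}+\sum_{i=n}^Nw_iX_i .
\label{eq:U}
\end{equation}
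Put $\gamma_1=\alpha$, and $\gamma_n=\beta$ for $n\ge2$. By Eq.~\eqref{eq:rule}, the strength $\mu=\sigma_nF$ of such a pulse obeys
\begin{equation}
\mu\le\gamma_n\,\sigma_nU_n/w_n .
\label{eq:mu}
\end{equation}

\emph{Step 2: moments.} Extend the sequence $\zeta_i$ to all $i>N$, and let $Z_n=\sum_{i\ge n}w_i\zeta_i$. By Eq.~\eqref{eq:mono},
\[
\sigma_nU_n\le\frac1{N+1}+\sum_{i=n}^Nw_i\zeta_i .
\]
The right side is the conditional mean of $Z_n$ given $\zeta_n,\dots,\zeta_N$. Jensen's inequality gives $\av{(\sigma_nU_n)^k}\le\av{Z_n^k}$.

The $j$th cumulant of $Z_n/w_n$ is $(j-1)!\sum_{i\ge n}(w_i/w_n)^j\le(j-1)!\,(n+1)$. The last expression is the $j$th cumulant of a gamma variable of shape $n+1$. Moments are polynomials in the cumulants with nonnegative coefficients, so
\begin{equation}
\av{(\sigma_nU_n/w_n)^k}\le\frac{(n+k)!}{n!}.
\label{eq:mom}
\end{equation}

\emph{Step 3: multiple emission.} The yield cannot rise during a pulse. Given the past, a pulse of strength $\mu$ fired in state $n$ therefore removes at least $k+1$ electrons, for $k\le n$, with probability at most
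\begin{equation}
e^{-\mu}\sum_{j\ge1}\frac{\mu^{k+j}}{(k+j)!}\le(1-e^{-\mu})\frac{\mu^k}{(k+1)!}.
\label{eq:poisson}
\end{equation}
Here we used $(k+j)!\ge(k+1)!\,j!$. The factor $1-e^{-\mu}$ is exactly the probability that this pulse leaves state $n$, and at most one pulse does so.

Let $\mu_n$ be the strength of that pulse, with $\mu_n=0$ if no pulse is fired in state $n$. Summing over pulses and using Eqs.~\eqref{eq:mu} and \eqref{eq:mom}, we get for $1\le k\le n$
\begin{equation}
P(\text{a pulse fired in state $n$ removes more than $k$ electrons})
\le\frac{\av{\mu_n^k}}{(k+1)!}\le\frac{\gamma_n^k\,(n+k)!}{n!\,(k+1)!}.
\label{eq:jump}
\end{equation}

Failure requires such an event with $k=n$. The right side is then $C_n\gamma_n^n$, where $C_n=(2n)!/[n!(n+1)!]$ is the Catalan number. Since $C_1=1$ and $C_n\le2\cdot4^{n-2}$ for $n\ge2$, summing over $n$ gives Eq.~\eqref{eq:fail}.

Likewise, taking $k=n-2$ shows that the probability of firing no pulse in state 2 is at most $\sum_{n\ge3}C_{n-1}\beta^{n-2}\le p$.

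\emph{Step 4: number of pulses.} Let $K_2$ pulses be fired in states $n\ge2$. The last of them starts with $W=W_0(1+b)^{K_2-1}\le\lambda U_2$. Step 2 gives $\av{U_2}\le1/(2\sigma_2)$. By concavity of the logarithm, $\av{K_2}\le1+L/\ln(1+b)$.

Suppose that $K_1\ge1$ pulses are fired in state 1, the first with $W=W_{\rm in}$. The further fluence $X'$ then needed for emission is exponential with rate $\sigma_1$, independently of the past. The first $K_1-1$ pulses deliver less than $X'$, and each raises $W$ by half its fluence. Hence
\begin{equation}
(K_1-1)\ln(1+a)\le\ln\Big(1+\frac{X'}{2W_{\rm in}}\Big).
\label{eq:K1}
\end{equation}
There are two cases.

If pulses were fired in state 2, they delivered at least a fluence $X''$, defined in the same way and exponential with rate $\sigma_2$. Each raised $W$ by one sixth of its fluence, so $W_{\rm in}\ge X''/6$. The ratio $\sigma_1X'/(\sigma_2X'')$ exceeds $u$ with probability $1/(1+u)$. This case therefore contributes to the mean of Eq.~\eqref{eq:K1} at most
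\[
\av{\ln(1+3X'/X'')}=\int_0^\infty\frac{\varrho\,du}{(1+\varrho u)(1+u)}=\varphi .
\]

The other case has probability at most $p$. There $W_{\rm in}\ge W_0$, and the conditional mean is at most $\ln[1+1/(2\sigma_1W_0)]\le L$. Adding the contributions gives Eq.~\eqref{eq:K}.

\emph{Step 5: fluence.} All pulses before the final one together deliver at most $\sum_{n=1}^NX_n$. A pulse fired in state $n$ is final if it removes at least $n$ electrons. By Eq.~\eqref{eq:poisson} with $k=n-1$, the mean fluence of the final pulse is at most
\[
\sum_{n=1}^N\frac{\av{\mu_n^n}}{\sigma_n\,n!}\le\frac1{\sigma_1}\sum_{n\ge1}\binom{2n}{n}8^{-n}=\frac{\sqrt2-1}{\sigma_1}.
\]
This proves Eq.~\eqref{eq:Phi}.
\end{proof}

The duration of the sequence is
\begin{equation}
T=(K+1)(\tau+t_d)+\Phi/I_m .
\label{eq:T}
\end{equation}
For $\varepsilon\le1/8$, the choice $\alpha=\varepsilon-\varepsilon^{4/3}$, $\beta=\varepsilon^{2/3}/2$ gives $P_{\rm fail}\le\varepsilon$. At fixed $\lambda$ it also gives
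\begin{equation}
\av{K}\le\frac{\lambda\varphi}{\varepsilon}\big[1+O(\varepsilon^{1/3})\big]+O\big(L\,\varepsilon^{-2/3}\big).
\label{eq:asym}
\end{equation}
The leading term depends neither on $N$ nor on the absolute yield. Every successful run of any protocol needs the fluence $\sum_nX_n$. By Eq.~\eqref{eq:Phi}, our mean excess over this is less than half the mean fluence for the last electron.

Now let each reading be inaccurate with conditional probability at most $\delta$. A real run coincides with an accurately read one until the first misreading. By a union bound, this occurs with probability at most $\delta(\av K+1)$, which we add to $P_{\rm fail}$.

The times we quote refer to the accurately read process. With a time-out $T_{\max}$, misread runs add at most $\delta(\av K+1)T_{\max}$ to the mean time. The time-out itself adds at most $\av T/T_{\max}$ to $P_{\rm fail}$.

\subsection{A Speed Limit for Exact Neutralization}\label{sec:lower}
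We now allow any controller. It may choose $I(t)$, $E(t)$, additional charge-independent forces, and the stopping time $T$. It may use random numbers and the whole record up to $t-t_d$. It may measure while illuminating, and we drop the limit $I_m$.

Fix a particle obeying Eq.~\eqref{eq:mono}. Let $\mathcal P_s$ denote the particle with the same $\sigma_2,\dots,\sigma_N$, but with its last two yields $\sigma_0$ and $\sigma_1$ both replaced by $s$.

\begin{theorem}\label{thm:lower}
Let $\varepsilon\le0.01$ and $\tau_*=\tau_0+t_d$. The mean duration on the fixed particle obeys the following bounds.
\begin{itemize}
\item[(i)] If the controller fails with probability at most $\varepsilon$ on $\mathcal P_{\sigma_1}$, then
\[\av T\ge\tau_*\,(0.38/\varepsilon-1).\]
\item[(ii)] If it fails with probability at most $\varepsilon$ on every $\mathcal P_s$ with $\sigma_1\le s\le\sigma_2$, then
\[\av T\ge\tau_*\,[0.05\ln(\sigma_2/\sigma_1)/\varepsilon-1].\]
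\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: a reference run.} Consider a run in which the last electron cannot leave. Let $T'$ be its stopping time, and $\Psi(t)$ the fluence it has received in state 1 by time $t$. The run on $\mathcal P_s$ coincides with it until the time $\theta$ at which $\Psi$ reaches an independent exponential variable $X$ of rate $s$. If this never happens, set $\theta=\infty$.

Put $t_j=j\tau_*$, $\Psi_j=\Psi(t_j)$, and $J_j=1$ if $T'>t_j$ and $0$ otherwise. On the fixed particle, $\av{J_je^{-\sigma_1\Psi_j}}$ is the probability that at $t_j$ the run is continuing and the last electron has not left. Therefore
\begin{equation}
\kappa:=\sum_{j\ge0}\av{J_je^{-\sigma_1\Psi_j}}\le\sum_{j\ge0}P(T>t_j)\le1+\av T/\tau_* .
\label{eq:kappa}
\end{equation}
It suffices to bound $\kappa$ from below.

\emph{Step 2: the controller cannot react within $\tau_*$.} Let $D'$ be the fluence delivered during $(\theta,\theta+\tau_*]$ in the reference run. Let $D$ be the same quantity when the particle becomes neutral at $\theta$ and stays neutral. Set $D=D'=\infty$ if $\theta=\infty$. The run on $\mathcal P_s$ fails if $\theta=\infty$, or if $D$ ejects one more electron. Hence
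\begin{equation}
\varepsilon\ge\av{1-e^{-sD}}.
\label{eq:epsD}
\end{equation}

Condition on the history up to a finite $\theta$, on $f$, and on the controller's random numbers. Both $D$ and $D'$ are then the same function of the record on $(\theta,\theta+\tau_0]$. For a given record, the two runs apply the same controls. Their positions at time $\theta+u$ thus differ by at most $q_eE_mu^2/(2m)$.

By Girsanov's formula, the relative entropy between the two distributions of the record is $1/(2S)$ times the mean integrated square of this difference. It is at most
\[
\frac1{2S}\int_0^{\tau_0}\Big(\frac{q_eE_mu^2}{2m}\Big)^2du=\frac1{40}.
\]
Pinsker's inequality bounds the total variation distance by the square root of half the relative entropy, here $\sqrt{1/80}<0.112$. So for every $d\ge0$,
\begin{equation}
P(D>d)\ge c_0-P(D'\le d),\qquad c_0=0.888 .
\label{eq:tv}
\end{equation}

\emph{Step 3: when $D'$ can be small.} If $t_j<\theta\le t_{j+1}$ and $D'\le d$, then
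\begin{equation}
J_j=1,\qquad X>\Psi_j,\qquad \Psi_{j+1}-d\le X\le\Psi_{j+1}.
\label{eq:window}
\end{equation}

For (i), take $s=\sigma_1$. Equation~\eqref{eq:window} confines $X$ to an interval of length at most $d$, on which its density is at most $se^{-s\Psi_j}$. Summing over $j$ gives $P(D'\le d)\le sd\kappa$. With $z=c_0/\kappa$, Eqs.~\eqref{eq:epsD} and \eqref{eq:tv} yield
\[
\varepsilon\ge\int_0^ze^{-u}(c_0-\kappa u)\,du=c_0\Big(1-\frac{1-e^{-z}}z\Big)\ge\frac{c_0z}{2+z}.
\]
The last step uses $e^{-z}\ge(2-z)/(2+z)$. Rearranging, $\kappa\ge c_0(c_0-\varepsilon)/(2\varepsilon)>0.38/\varepsilon$.

For (ii), define $u$ by $1-e^{-u}=3\varepsilon$ and take $d=u/s$. Equation~\eqref{eq:epsD} gives $P(D>d)\le1/3$, so $P(D'\le d)\ge0.554$ by Eq.~\eqref{eq:tv}. We discard the event $sX<0.1$, whose probability is below $0.1$. Equation~\eqref{eq:window} then gives
\[
0.454\le ue^u\sum_j\av{J_j\,e^{-s\Psi_{j+1}}\,\mathbf 1[s\Psi_{j+1}\ge0.1]} .
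\]
The reference run does not depend on $s$, so we may integrate this against $ds/s$ over $[\sigma_1,\sigma_2]$. We use the inequality $\int_z^\infty e^{-t}dt/t\le e^{-z}\ln(1+1/z)$ \cite{as}, with $z=\max(0.1,\sigma_1\Psi_{j+1})$. Since $\Psi_{j+1}\ge\Psi_j$, we obtain
\[
0.454\ln(\sigma_2/\sigma_1)\le ue^u\,\kappa\ln11 .
\]
Finally, $ue^u\le3\varepsilon/(1-3\varepsilon)^2\le3.19\,\varepsilon$. Hence $\kappa\ge0.05\ln(\sigma_2/\sigma_1)/\varepsilon$.
\end{proof}

Part (i) holds even for a controller that knows all the yields. Part (ii) is the price of not knowing the last one.

To compare with our protocol, take $\delta$ and $1/T_{\max}$ proportional to suitable powers of $\varepsilon$. Proposition~\ref{prop} then requires $\tau=O(\tau_0[\ln(1/\varepsilon)]^{1/5})$, provided that $\vartheta$ and the force-noise correction remain small. By Eq.~\eqref{eq:asym} and Theorem~\ref{thm:lower}, the shortest mean time without knowledge of the last yield scales, for each particle and small $\varepsilon$, as
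\begin{equation}
\av T\sim\frac{(\tau_0+t_d)\,[1+\ln(\sigma_2/\sigma_1)]}{\varepsilon}.
\label{eq:law}
\end{equation}
The upper and lower bounds differ by a constant and a factor $[\ln(1/\varepsilon)]^{1/5}$.

\subsection{Speed Limit vs.\ Particle Size}\label{sec:size}
Consider a dipolar scatterer in a probe beam of wavenumber $k_p$ and intensity $I_p$. For motion transverse to both the beam and its polarization, shot noise gives $S=5\hbar c/(8\eta k_pP_{\rm sc})$. This is Eq.~(8b) of \cite{tebbenjohanns}, multiplied by $2\pi$ for our convention and divided by the detection efficiency $\eta$.

A sphere of radius $R$, density $\rho$ and permittivity $\epsilon_r$ scatters the power $P_{\rm sc}=(8\pi/3)k_p^4R^6\chi^2I_p$, where $\chi=(\epsilon_r-1)/(\epsilon_r+2)$. Its mass is $4\pi\rho R^3/3$, so the radius cancels in Eq.~\eqref{eq:tau0}:
\begin{equation}
\tau_0=\frac1{k_p}\left(\frac{5\pi\hbar c\,\rho^2}{12\,\eta\,\chi^2I_p\,q_e^2E_m^2}\right)^{1/5}.
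\label{eq:size}
\end{equation}
In the Rayleigh regime, $\tau_0$ is thus independent of particle size. This holds while the excursion $nA\tau^2/16$ stays within the linear range of the detector. For the smallest NDs, that condition forces a weaker field and a longer reading.

\subsection{Fast Neutralization of an ND with a 266\,nm Laser}\label{sec:numbers}
We take $N=69$, as in the laser run of \cite{liran}. We assume the 250\,nm diameter reported there for an ND in the same trap.

\paragraph{Yield.} A 7.7\,mW beam with a 100\,$\mu$m waist has a peak intensity of 49\,W/cm$^2$, averaged over time. The measured 1.4\,ms per electron then corresponds to $0.07$\,J/cm$^2$ per electron, which we adopt as $1/\bar\sigma$. The reported spot size is only an upper bound, and the rate may be 4\,ms per electron. We therefore also consider a yield ten times lower, and a yield proportional to $n$. We focus the same power, as a modulated continuous beam, to a 2\,$\mu$m waist. This gives $I_m=1.23\times10^5$\,W/cm$^2$.

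\paragraph{Reading.} We take a 1550\,nm tweezer with a 1\,$\mu$m waist and $I_p=10^{11}$\,W/m$^2$ (157\,mW). We assume $\eta=0.05$, $E_m=1.6$\,MV/m, $t_d=1\,\mu$s, and a pressure below $10^{-6}$\,Torr. For diamond, $\rho=3520$\,kg/m$^3$ and $\chi=0.61$. Then $m=2.9\times10^{-17}$\,kg, $\omega\approx6\times10^5$\,s$^{-1}$, $S=3.0\times10^{-28}$\,m$^2$s and $\tau_0=83$\,ns.

For $\tau=1\,\mu$s we have $\vartheta\approx0.15$, and the force-noise correction is below $10^{-3}$. Proposition~\ref{prop} gives $v<0.008$ and $\delta<1.7\times10^{-7}$. The excursion is 0.55\,nm per electron, or 38\,nm at most.

\paragraph{Gains.} We choose $a=0.007$, $b=0.025$ and $\lambda=1.1$. This tolerates miscounts of over 4\% at large $n$. Equation~\eqref{eq:fail} gives $P_{\rm fail}<0.0098$, and misreadings add less than $1.3\times10^{-4}$. The success probability therefore exceeds 99\%. Table~\ref{tab} evaluates Eqs.~\eqref{eq:K}, \eqref{eq:Phi} and \eqref{eq:T}, with $p=0.0688$.

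\begin{table}[h]
\centering
\begin{tabular}{lccc}
\hline
Yield & $\sigma_n=\bar\sigma$ & $\sigma_n=\bar\sigma/10$ & $\sigma_n=n\bar\sigma/69$\\
\hline
$L$ & 3.77 & 6.05 & 7.98\\
$\varphi$ & 1.65 & 1.65 & 2.15\\
Bound on $\av K$ & 429 & 544 & 713\\
Bound on $\av\Phi$ (J/cm$^2$) & 4.9 & 49 & 26\\
Bound on $\av T$ (ms) & 0.90 & 1.49 & 1.64\\
Time per electron ($\mu$s) & 13 & 22 & 24\\
Speed-up over 1.4\,ms per electron & 107 & 65 & 59\\
\hline
Fixed-strength feedback (ms) & 7 & 69 & 33\\
\hline
\end{tabular}
\caption{Predicted neutralization of 69 electrons with 99\% success. The controller is identical in the three columns. The last row uses the same hardware with pulses of fixed fluence $2\varepsilon/\bar\sigma$, where $\varepsilon=0.01$. It is evaluated to leading order, as $(\tau+t_d)\sum_n\bar\sigma/(2\varepsilon\sigma_n)$.}
\label{tab}
\end{table}

A cautious choice of $\bar\sigma$ is cheap: each further factor of ten adds at most 116 pulses, or about 0.23\,ms, to the bound. For the same hardware, Theorem~\ref{thm:lower}(i) rules out a mean time below 40\,$\mu$s on a particle with $\sigma_0=\sigma_1$.

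\section{Discussion}
The protocol is predicted to remove all 69 electrons, and stop at zero, in about the time that the fastest experiment takes to remove one. The tighter focus supplies the emission rate, and the pulse rule makes that rate usable. On identical hardware, the rule is about 8--60 times faster than fixed-strength feedback. An overshoot is flagged by a negative final reading.

We have performed no experiment or simulation, and the measured record remains that of \cite{liran}. Table~\ref{tab} rests on the following assumptions.

\emph{Emission.} We follow \cite{liran} in reading their laser data as direct photoemission, and we assume that it is linear in fluence although their laser was pulsed. Their LED data give a rough check. About 500\,s at 1\,mW/cm$^2$, for a 75\,nm ND with about ten charges, amounts to 0.05\,J/cm$^2$ per electron, which is of the same order. Equation~\eqref{eq:mono} would fail if illumination made the surface more emissive during a run.

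\emph{Heating.} The tweezer requires high-purity diamond \cite{frangeskou}, whose yield may differ from that of the powder used in \cite{liran}. For an absorption coefficient of 0.003\,cm$^{-1}$, a bulk estimate at room temperature gives 17\,K of probe heating per millisecond. By Eq.~\eqref{eq:size}, a probe 100 times weaker lengthens $\tau_0$ by only a factor of 2.5.

\emph{Mechanics.} UV radiation pressure is of order $\pi R^2I_m/c=2\times10^{-13}$\,N. Applied across the tweezer, it shifts the ND by about 20\,nm, so final cooling should follow neutralization. In a harmonic trap this motion does not bias the reading. Electrical pickup, trap anharmonicity and rotation of an irregular ND are outside the model. The detector gain must be calibrated, for instance on single-electron steps \cite{frimmer}, well enough to keep the readings accurate.

\section{Outlook}
The first experimental test is the 1\,$\mu$s charge reading, which needs no UV. Theorem~\ref{thm:upper} can be tested separately with a slower reading, since its bounds on pulse number and failure probability do not involve $\tau$. It also applies to a positive particle that captures electrons, whenever the capture rates obey Eq.~\eqref{eq:mono}.

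Two theoretical questions remain. One is the gap of a factor of 22--41 between Table~\ref{tab} and the lower bound of 40\,$\mu$s. The other is how far the $1/\varepsilon$ law of Eq.~\eqref{eq:law} can be beaten by leaving the model, either by detecting the emitted electrons directly or by adding a fast source that returns them.

\end{document}
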